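\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{High order three-term recursions and a Favard theorem for Nikishin systems on star-like sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
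We consider the polynomials defined by $xQ_n=Q_{n+1}+a_{n-p}Q_{n-p}$ with $a_n>0$. Delvaux and L\'opez proved that they are multiple orthogonal with respect to a Nikishin system on star-like sets if the $a_n$ are periodic and suitably ordered. We find the exact condition for arbitrary positive coefficients, bounded or not: such a Nikishin system exists if and only if
\[
\sum_{m=0}^{\infty}\ \prod_{i=0}^{m-1}\frac{a_{pi+k}}{a_{pi+k-1}}<\infty,\qquad k=1,\ldots,p-1.
\]
These sums are the smallest possible masses of the generating measures.

We also estimate the inner and outer radii of the stars, up to factors depending only on $p$. This characterizes the coefficients of Nikishin systems on compact stars, and of those whose consecutive stars are disjoint. If the series diverge, a Nikishin structure persists in an extended sense. The proofs combine totally nonnegative matrices with a count of sign changes.\smallskip

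\textbf{Keywords:} Multiple orthogonal polynomial, Nikishin system, Favard theorem, banded Hessenberg matrix, totally nonnegative matrix, Hardy inequality.\smallskip

\textbf{MSC 2020:} Primary 42C05; Secondary 15B48, 47B39.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Fix an integer $p\geq2$ and positive numbers $a_0,a_1,\ldots$, and define monic polynomials by
\begin{equation}\label{rec}
xQ_n(x)=Q_{n+1}(x)+a_{n-p}Q_{n-p}(x),\qquad n\geq0,
\end{equation}
starting from $Q_0\equiv1$ and $Q_{-1}\equiv\cdots\equiv Q_{-p}\equiv0$. Their zeros lie on the star $S_+$, where $S_\pm:=\{x\in\C\mid \pm x^{p+1}\geq0\}$; see \cite{EV,DL}. We write $[i:j]$ for $\{i,\ldots,j\}$.

Let $\mu_1,\ldots,\mu_p$ be probability measures on $[0,\infty)$ with finite moments. We transfer them to $S_+$ by setting $\ud\nu_l(x)=x^{1-l}\ud\mu_l(x^{p+1})$. This means that
\begin{equation}\label{star}
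\int x^{l-1+(p+1)s}\ud\nu_l(x)=\int t^s\ud\mu_l(t),\qquad s\geq0,
\end{equation}
and that all other moments of $\nu_l$ vanish. (If $x^{1-l}$ is not integrable at the origin, $\nu_l$ is read as a functional on polynomials; compare \cite{Man}.) We call $\mu_1,\ldots,\mu_p$ \emph{orthogonality measures} if
\begin{equation}\label{mop}
\int x^mQ_n(x)\ud\nu_l(x)=0\qquad\text{whenever } m\geq 0,\ l\in[1:p],\ pm+l\leq n.
\end{equation}
Their existence goes back to Aptekarev, Kalyagin and Van Iseghem \cite{AKVI}; see \cite{PSZ,BFM,Man} for other approaches and extensions. They are unique if $(a_n)$ is bounded.

Our subject is the way in which these $p$ measures are related to each other. Aptekarev, Kalyagin and Saff \cite{AKS} found a formal Nikishin structure when $\sum|a_n-a|<\infty$ for some $a>0$. A true Nikishin system, in a star-like version of the notion in \cite{Nik}, was obtained by Delvaux and L\'opez:

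\begin{theorem}\label{thm:DL} (See \cite[Th.~2.10]{DL}:)
Assume that $(a_n)$ is periodic, with a period $r$ divisible by $p$, and that
\begin{equation}\label{ordering}
\prod_{i=0}^{r/p-1}a_{pi}>\prod_{i=0}^{r/p-1}a_{pi+1}>\cdots>\prod_{i=0}^{r/p-1}a_{pi+p-1}.
\end{equation}
Then $(\nu_1,\ldots,\nu_p)$ is a Nikishin system whose generating measures have compact supports, lying alternately in $S_+$ and $S_-$.
\end{theorem}

L\'opez-Garc\'ia and Mi\~na-D\'iaz went in the opposite direction:

\begin{theorem}\label{thm:LM} (See \cite{LM}:)
Consider a Nikishin system generated by $p$ positive, rotationally invariant measures with infinite supports, on compact stars lying alternately in $S_+$ and $S_-$. If consecutive stars are disjoint, then the multiple orthogonal polynomials satisfy \eqref{rec} with all $a_n>0$.
\end{theorem}

If the generating measures have a.e.\ positive densities, then these $a_n$ are asymptotically periodic \cite{LL}. For recurrences on the real line, Nikishin systems have been constructed from certain periodic or constant coefficients in \cite{DLL,BGL}. Asymptotics for \eqref{rec} with unbounded coefficients are studied in \cite{LVA}, without reference to the measures.

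To our knowledge, the Nikishin property has so far been deduced from \eqref{rec} only for periodic coefficients, and the set of sequences produced by Theorem~\ref{thm:LM} has not been identified. In this paper we give necessary and sufficient conditions for both problems. No periodicity, convergence or boundedness is assumed, and the measures may be singular.

\section{Statement of results}

\subsection{Nikishin systems}

We work in the variable $y=x^{p+1}$. Put $\R_k:=(-1)^k[0,\infty)$ and $\R_k^*:=\R_k\setminus\{0\}$, and let $\|\mu\|$ be the total mass of a positive measure $\mu$.

\begin{definition}\label{def:nik}
A \emph{(Nikishin) hierarchy} is a family of finite positive measures $\mu_{l,k}$ on $\R_k$, $0\leq k<l\leq p$, such that, with
\begin{equation}\label{F}
\sigma_k:=\mu_{k+1,k},\qquad F_{l,k}(y):=\int\frac{y}{y-t}\ud\mu_{l,k}(t),
\end{equation}
we have
\begin{equation}\label{nik}
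\ud\mu_{l,k}(t)=F_{l,k+1}(t)\ud\sigma_k(t)\quad\text{on }\R_k^*,\qquad l\in[k+2:p].
\end{equation}
The $\sigma_k$ are the \emph{generating measures}. The sequence $(a_n)$ \emph{admits} the hierarchy if $\mu_{1,0},\ldots,\mu_{p,0}$ are orthogonality measures; these are then said to form a \emph{Nikishin system}. The hierarchy is called
\begin{itemize}
\item \emph{compact} if every $\sigma_k$ has compact support;
\item \emph{proper} if no $\mu_{l,k}$ has a point mass at the origin;
\item \emph{separated} if it is compact, $\supp\sigma_k\cap\supp\sigma_{k+1}=\emptyset$ for $k\in[0:p-2]$, and $\mu_{l,k}(\{0\})=0$ for $l\geq k+2$.
\end{itemize}
\end{definition}

The Cauchy transform of $x^{k+1-l}\ud\mu_{l,k}(x^{p+1})$ is $x^{k-l}F_{l,k}(x^{p+1})$. Hence \eqref{nik} is the Nikishin relation of \cite[Def.~2.8]{DL}, except that it is imposed there only on the absolutely continuous parts. Proper and separated hierarchies are determined by their generating measures. In a separated hierarchy \eqref{nik} holds on all of $\supp\sigma_k$, since $0\in\supp\sigma_k$ forces $F_{l,k+1}(0)=0$. So the separated hierarchies with infinite supports are exactly the systems of Theorem~\ref{thm:LM}; see \cite[Prop.~2.2]{LM}. The normalization $\|\mu_{l,0}\|=1$ is harmless, because \eqref{nik} is invariant under $\mu_{l,k}\mapsto(\kappa_l/\kappa_k)\mu_{l,k}$ with $\kappa_0,\ldots,\kappa_p>0$.

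\subsection{A criterion for the Nikishin property}

We multiply the coefficients along arithmetic progressions of steps $p$ and $p+1$:
\[
h_0=\cdots=h_{p-1}=1,\quad h_{j+p}=a_jh_j,\qquad\qquad g_0=\cdots=g_p=1,\quad g_{j+p+1}=a_jg_j.
\]
Put $r_j:=h_j/h_{j-1}$ and $\tau_j:=g_j/g_{j+1}$, and define
\begin{align*}
\Sigma_k&:=\sum_{m=0}^\infty r_{pm+k}=\sum_{m=0}^\infty\ \prod_{i=0}^{m-1}\frac{a_{pi+k}}{a_{pi+k-1}},&& k\in[1:p-1],\\
\Theta_k&:=\sum_{m=0}^\infty\tau_{(p+1)m+k}=\sum_{m=0}^\infty\ \prod_{i=0}^{m-1}\frac{a_{(p+1)i+k}}{a_{(p+1)i+k+1}},&& k\in[0:p-1].
\end{align*}
We can now state the main theorem.

\begin{theorem}\label{thm:main} (Nikishin criterion:)
Let $(a_n)$ be any sequence of positive numbers.
\begin{itemize}
\item[(a)] It admits a Nikishin hierarchy if and only if
\begin{equation}\label{crit}
\Sigma_k<\infty,\qquad k\in[1:p-1].
\end{equation}
\item[(b)] In every admitted hierarchy, all generating measures have infinite support, and $\|\sigma_k\|\geq\Sigma_k$ for $k\in[1:p-1]$.
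\item[(c)] Under \eqref{crit} there is an admitted hierarchy with $\|\sigma_k\|=\Sigma_k$ for all $k\in[1:p-1]$. It is proper if $\Theta_0=\cdots=\Theta_{p-1}=\infty$.
\end{itemize}
\end{theorem}

The hierarchy is constructed in Section~\ref{sec:constr}, and the proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:count}.

For periodic coefficients \eqref{crit} is the same as \eqref{ordering}. In general the limits of the coefficients do not decide the question. For instance, take $p=2$, $a_{2i}=1$ and $a_{2i+1}=\big(\frac{i+1}{i+2}\big)^\kappa$. Then $a_n\to1$, and the orthogonality measures form a Nikishin system exactly when $\kappa>1$.

\subsection{Size of the stars}

Put $M_0:=\sup_na_n$. For $k\in[1:p-1]$ let
\begin{equation}\label{M}
M_k:=\sup_{m\geq0}\sum_{m_p\leq m\leq m_k}\ \prod_{c=1}^pr_{pm_c+c},
\end{equation}
where the sum is over tuples $(m_1,\ldots,m_p)$ of nonnegative integers that also satisfy
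\[
m_p+1<m_1<\cdots<m_k,\qquad m_p\leq m_{p-1}\leq\cdots\leq m_k.
\]
For $k\in[0:p-1]$ let
\begin{equation}\label{Mprime}
M_k':=\sup_{m\geq0}\sum_{m_k\leq m\leq m_p}\ \prod_{c=0}^p\tau_{(p+1)m_c+c},
\end{equation}
where the sum is over tuples $(m_0,\ldots,m_p)$ of nonnegative integers that also satisfy
\[
m_k<m_{k-1}<\cdots<m_0\leq m_p,\qquad m_k\leq m_{k+1}\leq\cdots\leq m_p.
\]
These numbers may be infinite. They are higher order analogues of the constants of Kac--Krein \cite{KK} for strings and of Muckenhoupt \cite{Muck} for Hardy's inequality. Given a hierarchy, let $\alpha_k$ and $\beta_k$ be the infimum and the supremum of $|t|$ on $\supp\sigma_k$.

\begin{theorem}\label{thm:radii} (Inner and outer radii:)
Assume \eqref{crit}. In what follows, $k\in[1:p-1]$ in statements involving $M_k$, and $k\in[0:p-1]$ in statements involving $M_k'$.
\begin{itemize}
\item[(a)] Every admitted hierarchy satisfies $\beta_k\geq M_k/(p-k)$. If $\mu_{l,j}(\{0\})=0$ whenever $j\leq k<l$, then it also satisfies $\alpha_k\leq(p-k)/M_k'$.
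\item[(b)] The hierarchy in Theorem~\ref{thm:main}(c) can be chosen so that $|t|\leq8M_k$ and $|t|\geq1/(8M_k')$ on the support of every $\mu_{l,k}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:favard} (Favard theorem for compact stars:)
A positive sequence $(a_n)$ admits
\begin{itemize}
\item[(a)] a compact hierarchy if and only if $M_0,\ldots,M_{p-1}$ are finite;
\item[(b)] a compact proper hierarchy if and only if $M_0,\ldots,M_{p-1}$ are finite and $\Theta_0=\cdots=\Theta_{p-1}=\infty$;
\item[(c)] a separated hierarchy if and only if $M_0,\ldots,M_{p-1}$ are finite and $\min\{M_k',M_{k+1}'\}<\infty$ for all $k\in[0:p-2]$.
\end{itemize}
\end{theorem}

Part (c) describes precisely the sequences that occur in Theorem~\ref{thm:LM}.

The conditions simplify if the coefficients stay away from $0$ and $\infty$. We say that $\mathcal D(s,k)$ holds if there are $C>0$ and $\theta\in(0,1)$ such that
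\[
\prod_{i=m}^{m+L-1}\frac{a_{si+c'}}{a_{si+c}}\leq C\theta^L\qquad\text{for all }m,L\geq0\text{ and }0\leq c<k\leq c'<s.
\]

\begin{corollary}\label{cor:dich}
Suppose that $0<\inf a_n\leq\sup a_n<\infty$. Then $M_k<\infty$ is equivalent to $\mathcal D(p,k)$ for $k\in[1:p-1]$, and $M_k'<\infty$ is equivalent to $\mathcal D(p+1,k+1)$ for $k\in[0:p-1]$. In particular, an asymptotically periodic sequence with positive limits admits a compact hierarchy if and only if its limits satisfy \eqref{ordering}.
\end{corollary}

There is also a consequence on the real line. We use the customary notation $\langle\varrho_k\rangle:=\varrho_k$ and $\langle\varrho_k,\ldots,\varrho_j\rangle:=f\varrho_k$, where $f(t)=\int(t-s)^{-1}\ud\langle\varrho_{k+1},\ldots,\varrho_j\rangle(s)$.

\begin{corollary}\label{cor:line}
For monic polynomials $P_n$ of degree $n$, $n\geq 0$, the following are equivalent.
\begin{itemize}
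\item[(i)] There are finite positive measures $\varrho_k$ with infinite compact support in $\R_k^*$, $k\in[0:p-1]$, such that $\int t^sP_n\ud\langle\varrho_0,\ldots,\varrho_{l-1}\rangle=0$ whenever $s\geq0$, $l\in[1:p]$ and $ps+l\leq n$.
\item[(ii)] We have $P_n(x^{p+1})=Q_{(p+1)n}(x)$ for a positive sequence $(a_n)$ whose constants $M_k$ and $M_k'$ are all finite.
\end{itemize}
\end{corollary}

For $p=2$, every Nikishin system on two disjoint compact intervals takes the form (i) after an affine change of variable. The results of this subsection are proved in Section~\ref{sec:radii}.

\subsection{The divergent case}

\begin{theorem}\label{thm:ext} (Extended Nikishin systems:)
For every positive sequence $(a_n)$ there are constants $\gamma_{l,k}\geq0$ and positive measures $\mu_{l,k}$ on $\R_k$ with $\int(1+|t|)^{-1}\ud\mu_{l,k}<\infty$, such that the $\mu_{l,0}$ are orthogonality measures and \eqref{nik} holds with
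\[
F_{l,k}(y)=(-1)^{k+1}\gamma_{l,k}\,y+\int\frac{y}{y-t}\ud\mu_{l,k}(t).
\]
If $\sum|a_n-a|<\infty$ for some $a>0$, then all $\gamma_{l,k}$ can be taken equal to zero.
\end{theorem}

The proof is in Section~\ref{sec:ext}. For periodic coefficients, extra terms of this kind are mentioned in \cite[Remark~2.11]{DL}. In the class $\sum|a_n-a|<\infty$ of \cite{AKS}, all the series $\Sigma_k$ diverge. So this class never admits a hierarchy of finite measures, but \eqref{F}--\eqref{nik} hold as they stand once infinite masses are allowed.

\begin{remark}
We do not claim that the hierarchy is unique or that the constants in Theorem~\ref{thm:radii} are optimal. The necessity of $\Theta_k=\infty$ for a proper hierarchy is proved only in the compact case. In the periodic case, \cite{DL} also describes the supports by means of an algebraic curve; we do not revisit that description.
\end{remark}

\subsection{Outline of the paper}

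Section~\ref{sec:dual} introduces a dual recurrence and reduces its boundary value problems to totally nonnegative matrices in two ways, adapted to $y=\infty$ and to $y=0$. In Section~\ref{sec:constr} these problems yield discrete hierarchies, and we pass to the limit. Section~\ref{sec:count} starts from an arbitrary hierarchy and derives the necessary conditions. Section~\ref{sec:radii} contains a spectral radius estimate and its application to the supports.

\section{The dual recurrence}\label{sec:dual}

All our arguments concern the recurrence
\begin{equation}\label{dual}
a_ju_{j+p+1}=y\,(u_{j+1}-u_j),\qquad j\geq0.
\end{equation}

\subsection{Moments}

The following lemma is essentially known \cite{AKVI}; we include the short proof.

\begin{lemma}\label{lem:mom}
There are formal series $\Phi_j=\sum_{s\geq0}c_{j,s}y^{-s}$, with $\Phi_0=1$ and $c_{j,0}=1$, which solve \eqref{dual} and have the following properties.
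\begin{itemize}
\item[(a)] Probability measures $\mu_1,\ldots,\mu_p$ on $\R_0$ are orthogonality measures if and only if $\int t^s\ud\mu_l=c_{l,s}$ for all $l,s$.
\item[(b)] The $\Phi_j$ are linearly independent over $\R$.
\item[(c)] An orthogonality measure $\mu_1$ has compact support if and only if $M_0<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Define functionals by $\ell_j[Q_n]=\delta_{n,j-1}$, $j\geq0$. By \eqref{rec}, $\ell_{j+1}[xP]=\ell_j[P]+a_j\ell_{j+p+1}[P]$ for every polynomial $P$. Since $Q_n$ contains only powers congruent to $n$ modulo $p+1$, we have $\ell_j[x^m]=0$ unless $m=j-1+(p+1)s$ with $s\geq0$. For $j\geq1$ let $c_{j,s}$ be this moment. Then $c_{j,0}=1$ and
\begin{equation}\label{crec}
c_{j+1,s}=c_{j,s}+a_jc_{j+p+1,s-1},\qquad j\geq0,\ s\geq1,
\end{equation}
which is \eqref{dual}.

(a) The functional $\ell_l$ satisfies \eqref{mop}, because $x^mQ_n$ is a combination of the $Q_i$ with $i\geq n-pm$. Conversely, \eqref{mop} gives $\int Q_n\ud\nu_l=0$ for $n\geq l$. For $n<l$ we have $Q_n=x^n$, so \eqref{star} gives $\int Q_n\ud\nu_l=\delta_{n,l-1}$. Thus $\nu_l=\ell_l$.

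(b) Take a nontrivial relation among $d+1$ consecutive series, with $d$ minimal. Its coefficients sum to zero, so it is a nontrivial relation among $d\geq1$ consecutive differences $\Phi_{j+1}-\Phi_j=a_jy^{-1}\Phi_{j+p+1}$. This contradicts minimality.

(c) By \eqref{rec}, $c_{1,s}$ is the total weight of the paths of length $(p+1)s$ from $0$ to $0$ in the nonnegative integers, with steps $n\to n+1$ of weight $1$ and $n+p\to n$ of weight $a_n$. Hence $c_{1,s}\leq(2^{p+1}M_0)^s$. Paths that repeat the cycle $n\to\cdots\to n+p\to n$ show that $\liminf_s c_{1,s}^{1/s}\geq a_n$ for every $n$.
\end{proof}

\subsection{Splitting modulo $p$ and modulo $p+1$}

For $y\neq0$ and $m\geq0$ put
\begin{align*}
W_c(m)&:=y^{-m}h_{pm+c-1}u_{pm+c},&&c\in[1:p],\\
X_c(m)&:=(-y)^{-m}g_{(p+1)m+c}u_{(p+1)m+c},&&c\in[0:p].
\end{align*}
Both equal $u_c$ when $m=0$. Substitution shows that \eqref{dual} is equivalent to
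\begin{equation}\label{W}
\begin{aligned}
W_{c+1}(m)-W_{c+1}(m+1)&=r_{pm+c}W_c(m),\qquad c\in[1:p-1],\\
W_1(m+1)-W_1(m+2)&=y^{-1}r_{pm+p}W_p(m),\qquad W_1(0)-W_1(1)=u_0,
\end{aligned}
\end{equation}
and also to
\begin{equation}\label{X}
\begin{aligned}
X_c(m)-X_c(m+1)&=\tau_{(p+1)m+c}X_{c+1}(m),\qquad c\in[0:p-1],\\
X_p(m)-X_p(m+1)&=-y\,\tau_{(p+1)m+p}X_0(m+1).
\end{aligned}
\end{equation}
The system \eqref{X} is a higher order Stieltjes string; compare the discrete cubic string in \cite{KLS}.

For $l\in[0:p]$ let $(A_{j,l}(y))_{j\geq0}$ be the solution of \eqref{dual} with $A_{j,l}=\delta_{j,l}$ for $j\in[0:p]$. The $A_{j,l}$ are real polynomials, and every solution satisfies $u_j=\sum_lA_{j,l}u_l$. For $0\leq c\leq l\leq p$ define the iterated sums
\begin{equation}\label{J}
J_{l,l}(q):=1,\qquad J_{c,l}(q):=\sum_{m<q}\tau_{(p+1)m+c}J_{c+1,l}(m)\quad(c<l).
\end{equation}

\begin{lemma}\label{lem:A}
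\begin{itemize}
\item[(a)] For $j,l\geq1$ we have $\deg A_{j,l}\leq\lfloor(j-l)/p\rfloor$. If $j=pN+k+1$ with $k\in[1:p-1]$, then the coefficients of $y^N$ in $h_{j-1}A_{j,k}$ and $h_{j-1}A_{j,k+1}$ are $-\sum_{m<N}r_{pm+k}$ and $1$, respectively.
\item[(b)] If $j=(p+1)q+c$ with $c\in[0:p]$, then $y^{-q}A_{j,l}$ is a polynomial. Its value at the origin is $0$ for $l<c$, and $(-1)^{q+l-c}J_{c,l}(q)/g_j$ for $l\geq c$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $u_j=A_{j,l}$. If $l\geq1$, then $u_0=0$ and \eqref{W} shows that $W_c(m)$ is a polynomial in $1/y$. Its constant term is $0$ for $c<l$, it is $1$ for $c=l$, and it is $-\sum_{i<m}r_{pi+l}$ for $c=l+1$. This is (a). Likewise $X_c(m)$ is a polynomial in $y$, and solving the triangular system \eqref{X} at $y=0$ gives (b).
\end{proof}

\subsection{Boundary value problems and totally nonnegative matrices}

For $n\geq1$ and $k\in[0:p]$, the \emph{problem $(n,k)$} asks for $u_0,\ldots,u_{n+p}$ satisfying \eqref{dual} for $j<n$, together with
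\[
u_0=\cdots=u_{k-1}=0,\qquad u_{n+k+1}=\cdots=u_{n+p}=0.
\]
We call $y\neq0$ an \emph{eigenvalue} of this problem if there is a nonzero solution with $u_k=0$. Equivalently,
\begin{equation}\label{det}
\det\big(A_{n+i,l}(y)\big)_{i,l=k+1}^p=0.
\end{equation}
The problem $(n,p)$ has no eigenvalues. If $y\neq0$ is not an eigenvalue, there is a unique solution with $u_k=1$, and we denote its entry $u_l$ by $F^{(n)}_{l,k}(y)$. The eigenvalues are the $(p+1)$th powers of the nonzero generalized eigenvalues studied in \cite{DL}. The idea of locating them by total positivity is taken from \cite{EV,DL}, although our matrices are different.

A matrix is \emph{totally nonnegative} (TNN) if all its minors are nonnegative. Products and submatrices of TNN matrices are TNN. We use the Gantmacher--Krein theorem \cite{GK,Pinkus} in the following form: \emph{the eigenvalues of a square TNN matrix are real and nonnegative, and they weakly interlace with those of the matrix obtained by deleting the first row and column.}

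The following matrices have rows and columns indexed by $[0:N-1]$. Let $L_i$ have $(m,m')$ entry $1$ if $m'\leq m-i$, and $0$ otherwise. Put $U:=L_0^T$, $\Lambda_0:=L_0$, $\Lambda_c:=L_1$ for $c\geq1$, and
\[
R_c:=\diag(r_{pm+c})_m,\qquad T_c:=\diag(\tau_{(p+1)m+c})_m.
\]
All of them are products of nonnegative bidiagonal matrices, hence TNN. So are
\begin{align}
K_{k,N}&:=\big[(L_1R_{k-1})\cdots(L_1R_1)(L_2R_p)\big]\big[(UR_{p-1})\cdots(UR_k)\big],&&k\in[1:p-1],\label{K}\\
K'_{k,N}&:=\big[(UT_{k+1})\cdots(UT_p)\big]\big[(\Lambda_0T_0)\cdots(\Lambda_kT_k)\big],&&k\in[0:p-1].\label{Kprime}
\end{align}
Let $G$ be the product \eqref{Kprime} without its last factor $\Lambda_kT_k$, and let $\one:=(1,\ldots,1)^T$.

\begin{lemma}\label{lem:eig}
Let $y\neq0$.
\begin{itemize}
\item[(a)] For $k\in[1:p-1]$, $y$ is an eigenvalue of the problem $(pN,k)$ if and only if $(-1)^ky$ is an eigenvalue of $K_{k,N}$.
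\item[(b)] For $k\in[0:p-1]$, $y$ is an eigenvalue of the problem $((p+1)N,k)$ if and only if $(-1)^k/y$ is an eigenvalue of $K'_{k,N}$.
\end{itemize}
In both cases the eigenvalues of the problem lie in $\R_k^*$.
\end{lemma}

\begin{proof}
(a) Put $\bW_c:=(W_c(m))_{m=0}^{N-1}$. The right boundary conditions say that $W_c(N)=0$ for $c>k$. We sum \eqref{W} from the left for the first $k$ components and from the right for the others:
\begin{equation}\label{Wsum}
\begin{gathered}
\bW_1=u_1\one-y^{-1}L_2R_p\bW_p,\qquad \bW_{c+1}=u_{c+1}\one-L_1R_c\bW_c\quad(1\leq c<k),\\
\bW_{c+1}=UR_c\bW_c\quad(k\leq c<p).
\end{gathered}
\end{equation}
Since $u_c=0$ for $c<k$, the vector $\bW_k$ determines all the others, and the problem is equivalent to
\begin{equation}\label{Wk}
\bW_k=u_k\one+(-1)^ky^{-1}K_{k,N}\bW_k.
\end{equation}

(b) Put $\bX_0:=(X_0(m+1))_{m=0}^{N-1}$ and $\bX_c:=(X_c(m))_{m=0}^{N-1}$ for $c\geq1$. In the same way \eqref{X} gives
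\begin{equation}\label{Xsum}
\begin{gathered}
\bX_c=u_c\one-\Lambda_cT_c\bX_{c+1}\quad(0\leq c\leq k),\\
\bX_c=UT_c\bX_{c+1}\quad(k<c<p),\qquad \bX_p=-yUT_p\bX_0.
\end{gathered}
\end{equation}
With $z:=(-1)^{k+1}y$, the problem is therefore equivalent to
\begin{equation}\label{Xk}
\bX_{k+1}=zG\,(u_k\one-\Lambda_kT_k\bX_{k+1})=zu_kG\one-zK'_{k,N}\bX_{k+1}.
\end{equation}
Now set $u_k=0$ in \eqref{Wk} and \eqref{Xk}.
\end{proof}

\section{Construction of the Nikishin hierarchy}\label{sec:constr}

Throughout this section $n$ is a positive multiple of $p(p+1)$, so that both splittings are available.

\subsection{Discrete hierarchies}

The point of the next result is that \eqref{nik} holds exactly for finite $n$. This is why no information about densities will be needed in the limit.

\begin{proposition}\label{prop:disc}
The functions $F^{(n)}_{l,k}$ are the transforms \eqref{F} of a proper hierarchy $(\mu^{(n)}_{l,k})$, where $\mu^{(n)}_{l,k}$ is carried by the eigenvalues of the problem $(n,k)$. Moreover,
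\begin{equation}\label{discmass}
\|\sigma_k^{(n)}\|=\sum_{m<n/p}r_{pm+k}\quad(k\geq1),\qquad \int t^s\ud\mu^{(n)}_{l,0}=c_{l,s}\quad(l+ps\leq n).
\end{equation}
\end{proposition}

\begin{proof}
Fix $k\in[0:p-1]$, and let $u(y)$ be the solution with $u_k=1$. It is a rational function of $y$.

\emph{Behavior at $0$ and $\infty$.} By \eqref{Xsum}--\eqref{Xk}, $F^{(n)}_{l,k}(y)=O(y)$ as $y\to0$ for $l>k$. If $k\geq1$, then \eqref{Wk} gives $\bW_k\to\one$ as $y\to\infty$. By \eqref{Wsum} each $F^{(n)}_{l,k}$ is then bounded at infinity, and $F^{(n)}_{k+1,k}(\infty)=\sum_{m<n/p}r_{pm+k}$. If $k=0$, the system $u_{j+1}-u_j=a_jy^{-1}u_{j+p+1}$ for $u_1,\ldots,u_n$ is nonsingular at $1/y=0$. So these $u_j$ are power series in $1/y$ with constant term $1$, whose coefficients satisfy \eqref{crec} for $j<n$. By induction on $s$, the coefficient of $y^{-s}$ in $u_j$ equals $c_{j,s}$ when $j+ps\leq n$.

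\emph{Positivity.} Write $F:=F^{(n)}_{k+1,k}$, $N:=n/(p+1)$ and $z:=(-1)^{k+1}y$. Let $\widetilde G$ be $G$ with its first row written twice, and put $Z:=\widetilde G\,(\one\ \ \Lambda_kT_k)$. The matrix $(\one\ \ \Lambda_k)$ is a submatrix of a larger $L_0$, so $Z$ is TNN. Deleting its first row and column leaves $K'_{k,N}$. By \eqref{Xk},
\[
(I+zZ)\begin{pmatrix}1\\-\bX_{k+1}\end{pmatrix}=\begin{pmatrix}1+F\\0\end{pmatrix},\qquad\text{hence}\qquad 1+F=\frac{\det(I+zZ)}{\det(I+zK'_{k,N})}.
\]
For $\operatorname{Im}z>0$, the argument of $1+z\eta$ increases with $\eta\geq0$ and stays in $[0,\pi)$. Interlacing thus gives $\arg(1+F)\in[0,\pi)$, so that $\operatorname{Im}F\geq0$. As a function of $z$, $F$ therefore has only simple poles, with negative residues. It vanishes at $0$ and is bounded at $\infty$. Hence it is a combination with nonnegative coefficients of the functions $z/(z+|t|)=y/(y-t)$, where $t\in\R_k^*$ runs over the eigenvalues. This defines $\sigma_k^{(n)}\geq0$.

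\emph{The Nikishin relation.} Let $t\neq0$ be a pole of $u(y)$, and let $v\neq0$ be the leading Laurent coefficient of $u$ at $t$. Then $v$ solves the problem $(n,k)$ at $y=t$, and $v_k=0$. So $v$ also solves the problem $(n,k+1)$. As $t\in\R_k^*$ is not an eigenvalue of the latter, we get
\[
v_{k+1}\neq0,\qquad v_l=F^{(n)}_{l,k+1}(t)\,v_{k+1}.
\]
The first relation shows that the pole of $u$ has the same order as that of $F$, so it is simple. The second relation, together with the behavior at $0$ and $\infty$, shows that $F^{(n)}_{l,k}$ is the transform of $\mu^{(n)}_{l,k}:=F^{(n)}_{l,k+1}\sigma_k^{(n)}$. These measures are positive by downward induction on $k$, since
\begin{equation}\label{kernel}
\frac{y}{y-t}=\frac{|y|}{|y|+|t|}\in(0,1],\qquad y\in\R_k^*,\ t\in\R_{k+1}.
\end{equation}
Finally, \eqref{discmass} follows from the expansions at infinity.
\end{proof}

\subsection{Sufficiency of condition \eqref{crit}}

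Assume \eqref{crit}. By \eqref{kernel}, $\|\mu^{(n)}_{l,k}\|\leq\|\sigma_k^{(n)}\|\,\|\mu^{(n)}_{l,k+1}\|$. So by \eqref{discmass} all masses are bounded by a constant $C$. Along a subsequence, each $\mu^{(n)}_{l,k}$ converges to a finite measure $\mu_{l,k}$, when tested against continuous functions on $\R_k$ that vanish at infinity. Then $F^{(n)}_{l,k}\to F_{l,k}$ locally uniformly in $\C\setminus\R_k$. Testing against functions with compact support in $\R_k^*$, we see that \eqref{nik} passes to the limit. Every moment of $\mu^{(n)}_{l,0}$ is eventually constant, so the moments pass to the limit as well. By Lemma~\ref{lem:mom}(a), the sequence $(a_n)$ admits $(\mu_{l,k})$.

We call $(\mu_{l,k})$ a \emph{limit hierarchy}. It satisfies
\begin{equation}\label{limit}
\|\sigma_k\|\leq\Sigma_k\quad(k\geq1),\qquad\mu_{l,k}(\{0\})\leq C\mu_{l,k+1}(\{0\})\quad(l\geq k+2).
\end{equation}
The first bound follows from \eqref{discmass}. For the second, note that $F^{(n)}_{l,k+1}(y)$ increases with $|y|$ on $\R_k^*$. Hence $\mu^{(n)}_{l,k}(\{|t|<\varepsilon\})\leq CF^{(n)}_{l,k+1}((-1)^k\varepsilon)$. Now let $n\to\infty$ and then $\varepsilon\to0$.

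\subsection{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

We replace the bound on the masses by a positivity argument, similar to the one in \cite[Sec.~5]{DL}. Fix $k\in[1:p-1]$ and $y$ with $z:=(-1)^{k+1}y>0$. The solutions of \eqref{dual} with $u_{n+k+1}=\cdots=u_{n+p}=0$ form a space of dimension $k+1$. Arrange a basis as the columns of a matrix whose rows $[n:n+k]$ form the identity, and let $D(S)$ be the maximal minor with row set $S$. By Cramer's rule,
\[
F^{(n)}_{l,k}(y)=D([0:k-1]\cup\{l\})/D([0:k]).
\]
If $S\subset[j+1:j+p]$ has $k$ elements, then \eqref{dual} gives
\[
D(\{j\}\cup S)=D(\{j+1\}\cup S)+(a_j/z)\,D(S\cup\{j+p+1\}),
\]
where the first term is absent if $j+1\in S$. Let $\mathbf D_j$ be the vector of all minors with rows in $[j:j+p]$. Then $\mathbf D_j=C_j\mathbf D_{j+1}$, where the entries of $C_j$ are $0$, $1$ or $a_j/z$. In particular $\mathbf D_j\geq0$ for $j\leq n$.

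Label the row sets by their residues modulo $p+1$. Then $C_j$ has a positive diagonal, and a positive entry for each move of the residue $j$ to an unoccupied residue $j+1$. Such moves lead from any set of $k+1$ residues to any other. Hence all entries of $C_0\cdots C_L$ are positive for some $L$. The ratio of two entries of $\mathbf D_0$ is therefore bounded uniformly in $n>L$, and so is $F^{(n)}_{l,k}(y)$.

Taking $z=1$, we see that the measures $(1+|t|)^{-1}\mu^{(n)}_{l,k}$ have bounded masses. Choose a subsequence along which they converge weakly on $\R_k\cup\{\infty\}$, for all $l,k$. Write the limit as $(1+|t|)^{-1}\mu_{l,k}+\gamma_{l,k}\delta_\infty$. Then $F^{(n)}_{l,k}$ converges locally uniformly off $\R_k$ to the function in the theorem. The relation \eqref{nik} and the moments at level $0$ pass to the limit as before, and $\gamma_{l,0}=0$.

Now let $\sum|a_n-a|<\infty$. Replacing $a_j$ by $a$ changes the entries of $C_j$ by factors between $1$ and $a/a_j$. Hence on $\R_{k+1}^*$ the function $F^{(n)}_{l,k}$ is at most $\prod_j\max\{a_j/a,a/a_j\}<\infty$ times its analogue for the constant sequence $a$.

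For the constant sequence, label the row sets by their position in $[j:j+p]$. Then $C_j$ is a fixed primitive matrix. By the Perron--Frobenius theorem, $\mathbf D_0$ converges in direction to a positive eigenvector as $n\to\infty$. Our solution space thus tends to a shift invariant space of dimension $k+1$. The elements of that space satisfy a recurrence of order $k+1$, whose characteristic roots solve $a\zeta^{p+1}=y(\zeta-1)$ and so are $O(|y|^{1/p})$. The limit of $F^{(n)}_{l,k}(y)$ is the complete symmetric polynomial of degree $l-k<p$ in these roots, which is $o(|y|)$ as $y\to\infty$. By the comparison above, $\gamma_{l,k}=0$. \hfill$\square$

\section{Sign changes and necessary conditions}\label{sec:count}

In this section $(\mu_{l,k})$ is an arbitrary hierarchy admitted by $(a_n)$. We carry zeros from one level to the next, as is customary for Nikishin systems \cite{Nik,FL,LM}. The version below needs no moments at the higher levels and allows any point masses at the origin.

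\subsection{Passing to the next level}

Let $\mu_{k,k}$ be the unit mass at the origin, so that $F_{k,k}=1$. Let $\Delta_k$ be the convex hull of $\supp\sigma_k\setminus\{0\}$. For real polynomials $B_0,\ldots,B_p$ put
\[
\phi_k:=\sum_{l=k}^pB_lF_{l,k},\qquad\lambda_k:=\sum_{l=k}^pB_l\,\mu_{l,k},\qquad\phi_k(0):=\lambda_k(\{0\}).
\]
By \eqref{nik}, $\lambda_k=\phi_{k+1}\sigma_k$ on $\R_k^*$. By \eqref{kernel}, $\phi_k(0)$ is the limit of $\phi_k$ at the origin along $\R_{k-1}^*$. Set $\epsilon_k:=1$ if $\phi_k(0)\neq0$, and $\epsilon_k:=0$ otherwise.

\begin{lemma}\label{lem:step}
\begin{itemize}
\item[(a)] Let $q\geq1$ and $B_l=y^{-q}\sum_{c=0}^pb_cA_{(p+1)q+c,l}$, with real $b_c$ not all zero. Then $\int P\ud\lambda_0=0$ for $\deg P<q$. Moreover, $\lambda_0$ is not zero on $\R_0^*$, and $\phi_1$ has at least $q-\epsilon_0$ distinct zeros in $\Delta_0$.
\item[(b)] Let $k\in[1:p-1]$, and let $B_k,\ldots,B_p$ have degree at most $d$, with $\phi_k\not\equiv0$. Suppose that $\phi_k$ vanishes at distinct points $y_1,\ldots,y_e\in\R_{k-1}^*$, where $e>d$, and put $\omega(y):=\prod_i(1-y/y_i)$. Then
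\begin{align}
\frac{P(y)\phi_k(y)}{y\,\omega(y)}&=\int\frac{P(t)}{\omega(t)}\frac{\ud\lambda_k(t)}{y-t},&&\deg P\leq e-d,\label{rep}\\
\int\frac{P(t)}{\omega(t)}\ud\lambda_k(t)&=0,&&\deg P<e-d.\label{orth}
\end{align}
Moreover, $\lambda_k$ is not zero on $\R_k^*$, and $\phi_{k+1}$ has at least $e-d-\epsilon_k$ distinct zeros in $\Delta_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(b) The function $f_l:=PB_l/\omega$ is bounded at infinity, so partial fractions give
\[
\frac{f_l(y)-f_l(t)}{y-t}=\sum_i\frac{P(y_i)B_l(y_i)}{\omega'(y_i)(y-y_i)(y_i-t)}.
\]
Integrate against $\mu_{l,k}$ and sum over $l\geq k$. The $i$th term on the right becomes a multiple of $\phi_k(y_i)=0$, which proves \eqref{rep}. Comparing \eqref{rep} for $P(t)$ and $tP(t)$ yields \eqref{orth}. With $P=1$, \eqref{rep} shows that $\lambda_k\neq0$, and \eqref{orth} then shows that $\lambda_k$ is not concentrated at the origin.

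Suppose that $\phi_{k+1}$ changes sign at fewer than $e-d-\epsilon_k$ points $t_i$ of $\Delta_k$. Take $P(t)=t^{\epsilon_k}\prod_i(t-t_i)$. Then $P\lambda_k$ has constant sign. It is nonzero, because $\lambda_k$ has no mass at the $t_i$. Since $\omega\geq1$ on $\R_k$, this contradicts \eqref{orth}.

(a) By Lemma~\ref{lem:mom}(a), $\int t^s\ud\lambda_0$ is the coefficient of $y^{-s-1}$ in
\[
y^{-1}\sum_lB_l\Phi_l=y^{-q-1}\sum_cb_c\Phi_{(p+1)q+c}.
\]
So the first $q$ moments vanish, and $\lambda_0\neq0$ by Lemma~\ref{lem:mom}(b). The rest follows as in (b), with $\omega=1$.
\end{proof}

In both parts the conclusion includes $\phi_{k+1}\not\equiv0$, so the lemma can be iterated. We first do this for
\begin{equation}\label{single}
n=(p+1)q,\qquad B_l=y^{-q}A_{n,l},\qquad d_l:=\Big\lfloor\frac{n-l}p\Big\rfloor-q,\qquad e_k:=\sum_{l=k}^p(d_l+1)-1,
\end{equation}
where $q$ is so large that $d_p\geq1$. We have $\deg B_l\leq d_l$ for $l\geq1$, and $d_1\geq\cdots\geq d_p$. Since $\sum_{l=1}^p\lfloor(n-l)/p\rfloor=n-p$, we also have $e_1=q-1$. By Lemma~\ref{lem:step}, $\phi_k\not\equiv0$ has at least $e_k$ distinct zeros in $\R_{k-1}^*$, for each $k\in[1:p]$. Let $\omega_k$ be the polynomial of degree $e_k$ with $\omega_k(0)=1$ that vanishes at $e_k$ of them. Put $\psi_k:=\phi_k/\omega_k$ and $\omega_0:=1$. Lemma~\ref{lem:step} also gives
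\begin{equation}\label{orth2}
\int\frac{P}{\omega_k}\ud\lambda_k=0,\qquad\deg P\leq e_{k+1},\quad k\in[0:p-1].
\end{equation}

\begin{lemma}\label{lem:sign}
In the situation \eqref{single} the following hold.
\begin{itemize}
\item[(a)] For $k\in[1:p]$, $\psi_k$ has a constant nonzero sign on $\R_{k-1}^*$, and these signs alternate with $k$.
\item[(b)] For $k\in[0:p-1]$ we have $\phi_k(0)\phi_{k+1}(0)<0$. If $P$ is a real polynomial with $P(0)=1$ and $\deg P\leq e_{k+1}$, then
\[
|\phi_k(0)|\leq|\phi_{k+1}(0)|\int_{\R_k^*}P^2\ud\sigma_k.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\phi_p=B_p$ and $e_p=d_p$, the function $\psi_p$ is a nonzero constant. For $k\in[1:p-1]$, \eqref{rep} with $P=t\,\omega_{k+1}$ reads
\[
\psi_k(y)=-\frac1{\omega_{k+1}(y)}\int_{\R_k^*}\frac{|t|}{|t|+|y|}\,\frac{\omega_{k+1}^2(t)\psi_{k+1}(t)}{\omega_k(t)}\ud\sigma_k(t),\qquad y\in\R_{k-1}^*.
\]
On $\R_{k-1}$ the polynomial $\omega_{k+1}$ is positive and increases with $|y|$. Since $\lambda_k$ is not zero on $\R_k^*$, downward induction gives (a). It also shows that $|\psi_k(y)|$ does not increase with $|y|$. Thus $\phi_k(0)$ has the sign of $\psi_k$, and $|\psi_k|\leq|\phi_k(0)|$ on $\R_{k-1}^*$.

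For $P$ as in (b), \eqref{orth2} gives
\[
\phi_k(0)=-\int_{\R_k^*}P\,\omega_{k+1}\frac{\psi_{k+1}}{\omega_k}\ud\sigma_k.
\]
The choice $P=\omega_{k+1}$ proves the claim about signs. Combining this choice with the Cauchy--Schwarz inequality, we get $|\phi_k(0)|\leq\int_{\R_k^*}P^2|\psi_{k+1}|\omega_k^{-1}\ud\sigma_k$ for general $P$. It remains to use $\omega_k\geq1$ and $|\psi_{k+1}|\leq|\phi_{k+1}(0)|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{orth2} the nonzero measure $\lambda_k$ has more than $e_{k+1}$ points in its support, which lies in $\supp\sigma_k\cup\{0\}$. Letting $q\to\infty$ shows that $\supp\sigma_k$ is infinite.

Fix $k\in[1:p-1]$. Since $p$ and $p+1$ are coprime, we can take $n=pN+k+1$ in \eqref{single} with $N$ arbitrarily large. Then $d_k=d_{k+1}=N-q=:d$, and $d_l=d-1$ for $l>k+1$. Lemma~\ref{lem:A}(a) and \eqref{kernel} give
\[
\frac{h_{n-1}\phi_{k+1}(y)}{y^d}\to1,\qquad\frac{h_{n-1}\phi_k(y)}{y^d}\to\|\sigma_k\|-\sum_{m<N}r_{pm+k},
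\]
as $y\to\infty$ along $\R_k$ and $\R_{k-1}$, respectively. By the first limit, $\psi_{k+1}$ has the sign $(-1)^{kd+e_{k+1}}$. By Lemma~\ref{lem:sign}(a), the sign of $\phi_k$ far out on $\R_{k-1}$ is then
\[
(-1)^{kd+e_{k+1}+1+e_k}=(-1)^{(k-1)d},
\]
where we used $e_k-e_{k+1}=d+1$. This is the sign of $y^d$, so the second limit is nonnegative. Letting $N\to\infty$ we obtain $\|\sigma_k\|\geq\Sigma_k$. This proves (b) and the necessity in (a). Sufficiency was shown in Section~\ref{sec:constr}.

For (c), take a limit hierarchy. By \eqref{limit} and (b), it has $\|\sigma_k\|=\Sigma_k$. Assume that all $\Theta_k$ are infinite. By Lemma~\ref{lem:A}(b), in the situation \eqref{single} we have
\begin{equation}\label{phi0}
\phi_k(0)=\frac{(-1)^q}{g_n}\sum_{l=k}^p(-1)^lJ_{0,l}(q)\,\mu_{l,k}(\{0\}).
\end{equation}
We show by downward induction on $k$ that $\mu_{l,k}(\{0\})=0$ for all $l>k$. For $l\geq k+2$ this follows from \eqref{limit} and the induction hypothesis. Then \eqref{phi0} and $\phi_k(0)\phi_{k+1}(0)<0$ give
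\[
\sigma_k(\{0\})<J_{0,k}(q)/J_{0,k+1}(q)
\]
for all large $q$. Now $J_{c,k+1}(q)\to\infty$ for every $c\leq k$. So the ratio $J_{c,k}(q)/J_{c,k+1}(q)$ tends to zero for $c=k$. By \eqref{J} and the Stolz--Ces\`aro theorem it does so for $c=k-1,\ldots,0$ in turn. Hence $\sigma_k(\{0\})=0$. \hfill$\square$

\subsection{Location of the eigenvalues}

\begin{proposition}\label{prop:hull}
Let $k\in[0:p-1]$, $d\geq1$ and $n=p(q+d)$. The eigenvalues of the problem $(n,k)$ lie in $\Delta_k$ in each of the following cases:
\begin{itemize}
\item[(i)] $k\geq1$ and $q=pd+k+1$, so that $n+k+1=(p+1)q$;
\item[(ii)] $q=pd$, so that $n=(p+1)q$, and $\mu_{l,j}(\{0\})=0$ whenever $j\leq k<l$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $y_0$ be an eigenvalue; it is real by Lemma~\ref{lem:eig}. By \eqref{det} there are real $b_i$, not all zero, such that the polynomials $B_l:=y^{-q}\sum_{i=k+1}^pb_iA_{n+i,l}$ vanish at $y_0$ for $l>k$. They have the form required in Lemma~\ref{lem:step}(a), and $\deg B_l\leq d$ for $l\geq1$.

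In case (i), Lemma~\ref{lem:step} shows that $\phi_{k+1}\not\equiv0$ has at least $q-1-k(d+1)=(p-k)d$ distinct zeros in $\Delta_k$. In case (ii), Lemma~\ref{lem:A}(b) gives $B_l(0)=0$ for $l\leq k$. Hence $\epsilon_0=\cdots=\epsilon_k=0$, and we again find $q-kd=(p-k)d$ zeros.

Suppose that $y_0\notin\Delta_k$. Divide $B_{k+1},\ldots,B_p$ by $y-y_0$. This preserves the zeros just found and lowers the degree bound to $d-1$. Each of the remaining $p-k-1$ applications of Lemma~\ref{lem:step}(b) now loses at most $d$ zeros. We end with a nonzero polynomial $\phi_p$ of degree at most $d-1$ having $d$ zeros, which is impossible.
\end{proof}

\section{Size of the stars}\label{sec:radii}

\subsection{A spectral radius estimate}

We write $\rho(K)$ for the spectral radius of a matrix $K$.

\begin{lemma}\label{lem:hardy} (Hardy-type estimate:)
Let $\mathcal L$ and $\mathcal U$ be TNN matrices indexed by $[0:N-1]$, lower and upper triangular respectively. Put $K:=\mathcal L\,\mathcal U$ and
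\[
M:=\max_m\sum_{i\leq m\leq j}\mathcal L(j,i)\,\mathcal U(i,j).
\]
Then $\rho(K)\leq8M$. If every block $(\mathcal U(i,j))_{i\leq m\leq j}$ has rank at most $b$, then $M\leq b\,\rho(K)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{quad}
\sum_{j\leq\min\{j',j''\}}K(j',j)K(j,j'')\leq2M\,K(j',j'').
\end{equation}
The left side is a sum of terms $\mathcal L(j',i_1)\,\mathcal U(i_1,j)\,\mathcal L(j,i_2)\,\mathcal U(i_2,j'')$ with $i_1,i_2\leq j$. If $i_1\leq i_2$, a $2\times2$ minor of $\mathcal L$ gives
\[
\mathcal L(j',i_1)\,\mathcal L(j,i_2)\leq\mathcal L(j,i_1)\,\mathcal L(j',i_2).
\]
For fixed $i_2$, the sum of $\mathcal L(j,i_1)\,\mathcal U(i_1,j)$ over $i_1\leq i_2\leq j$ is at most $M$. So these terms contribute at most $MK(j',j'')$. If $i_2<i_1$, we use $\mathcal U(i_1,j)\,\mathcal U(i_2,j'')\leq\mathcal U(i_2,j)\,\mathcal U(i_1,j'')$ and argue in the same way with $i_1$ fixed. This proves \eqref{quad}.

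Put $K^{[0]}:=K$ and
\[
K^{[s]}(j',j''):=\sum_{j_1,\ldots,j_s\leq\min\{j',j''\}}K(j',j_1)K(j_1,j_2)\cdots K(j_s,j'').
\]
Splitting each term at a largest intermediate index gives
\[
K^{[s]}(j',j'')\leq\sum_{s'+s''=s-1}\ \sum_{j\leq\min\{j',j''\}}K^{[s']}(j',j)K^{[s'']}(j,j'').
\]
By \eqref{quad} and induction, $K^{[s]}\leq\mathrm{Cat}_s(2M)^sK$ entrywise, where $\mathrm{Cat}_s\leq4^s$ is the Catalan number. A closed path can be started at a largest index, and the eigenvalues of $K$ are nonnegative. Hence
\[
\rho(K)^{s+1}\leq\tr K^{s+1}\leq(s+1)\tr K^{[s]}\leq(s+1)(8M)^s\tr K.
\]
Letting $s\to\infty$ gives $\rho(K)\leq8M$.

Finally, take a maximizing $m$, and let $\widehat{\mathcal U}$ agree with $\mathcal U$ on the block $i\leq m\leq j$ and vanish elsewhere. The matrix $\mathcal L\,\widehat{\mathcal U}$ has trace $M$ and rank at most $b$, and it lies entrywise between $0$ and $K$. Therefore $M\leq b\,\rho(\mathcal L\,\widehat{\mathcal U})\leq b\,\rho(K)$.
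\end{proof}

\subsection{Proofs of Theorems~\ref{thm:radii} and \ref{thm:favard}}

\begin{proof}[Proof of Theorem~\ref{thm:radii}]
Apply Lemma~\ref{lem:hardy} to the two brackets in \eqref{K}, and to those in \eqref{Kprime}; the order of the brackets does not affect the spectrum. Multiplying out, we see that the constant $M$ of the lemma is \eqref{M} or \eqref{Mprime}, restricted to tuples with all $m_c<N$. Call these numbers $M_{k,N}$ and $M'_{k,N}$. They increase to $M_k$ and $M'_k$ as $N\to\infty$.

In both cases $\mathcal U$ is a product of $p-k$ upper triangular factors whose blocks $i\leq m\leq j$ have rank one. This rank is subadditive under products, as one sees by splitting the summation index at $m$. Hence
\begin{equation}\label{twosided}
\frac{M_{k,N}}{p-k}\leq\rho(K_{k,N})\leq8M_k,\qquad\frac{M'_{k,N}}{p-k}\leq\rho(K'_{k,N})\leq8M'_k.
\end{equation}
Proposition~\ref{prop:hull} and Lemma~\ref{lem:eig} give $\rho(K_{k,N})\leq\beta_k$ for infinitely many $N$. Under the stated hypothesis on the point masses, they also give $\rho(K'_{k,N})\leq1/\alpha_k$ for infinitely many $N$. This proves (a). By \eqref{twosided} and Proposition~\ref{prop:disc}, the bounds in (b) hold for every $\mu^{(n)}_{l,k}$, and therefore for every limit hierarchy.
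\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:favard}]
(a) Necessity follows from Lemma~\ref{lem:mom}(c) and Theorem~\ref{thm:radii}(a). Conversely, $M_k<\infty$ implies $\Sigma_k<\infty$: in \eqref{M}, fix all indices except $m_k$. A limit hierarchy then exists, and it is compact by Lemma~\ref{lem:mom}(c) and Theorem~\ref{thm:radii}(b).

(b) If all $\Theta_k$ are infinite, this limit hierarchy is proper, as shown in the proof of Theorem~\ref{thm:main}(c). Conversely, let a compact proper hierarchy be admitted, and suppose that $\Theta_k<\infty$. By \eqref{phi0} and \eqref{J},
\[
|\phi_{k+1}(0)/\phi_k(0)|=J_{0,k+1}(q)/J_{0,k}(q)\leq\Theta_k.
\]
Lemma~\ref{lem:sign}(b) with $P(t)=(1-(-1)^kt/\beta_k)^{e_{k+1}}$ gives
\[
1\leq\Theta_k\int_{\R_k^*}(1-|t|/\beta_k)^{2e_{k+1}}\ud\sigma_k(t).
\]
The right side tends to zero as $q\to\infty$, a contradiction.

(c) Consider a separated hierarchy. Of any two consecutive levels, at least one, say $k$, has $\alpha_k>0$. For this $k$ the hypothesis in Theorem~\ref{thm:radii}(a) holds, so $M_k'<\infty$. Conversely, assume the conditions in (c) and take a limit hierarchy. For each $k\in[0:p-2]$, Theorem~\ref{thm:radii}(b) shows that all measures of level $k$, or all measures of level $k+1$, vanish near the origin. So consecutive supports are disjoint. In either case $\mu_{l,k}(\{0\})=0$ for $l\geq k+2$, using \eqref{limit} in the second.
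\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:dich} and \ref{cor:line}}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
With $m_0:=m_p+1$, a term of \eqref{M} equals
\[
\prod_{c=0}^{p-1}\frac{h_{pm_c+c}}{h_{pm_{c+1}+c}}=\prod_{c<k}\ \prod_{m_c\leq i<m_{c+1}}a_{pi+c}^{-1}\ \cdot\ \prod_{c'\geq k}\ \prod_{m_{c'+1}\leq i<m_{c'}}a_{pi+c'}.
\]
Up to a factor bounded above and below, this is $\prod_{m_p\leq i<m_k}a_{pi+c'(i)}/a_{pi+c(i)}$. Here $c(i)<k\leq c'(i)$, and the pair $(c(i),c'(i))$ is constant on each of at most $p$ intervals. Under $\mathcal D(p,k)$, a term with $m_k-m_p=L$ is thus $O(\theta^L)$. For each $m$ there are at most $(L+1)^p$ such terms, so $M_k<\infty$.

Conversely, let $M_k<\infty$. Fix $c<k\leq c'$ and put $\pi_j:=\prod_{i<j}a_{pi+c'}/a_{pi+c}$. For $j\geq m+p$ there is a tuple with $m_p=m$ and $m_k=j$ such that $(c(i),c'(i))=(c,c')$ for all but at most $p$ values of $i$. Its term is comparable to $\pi_j/\pi_m$. Hence the tails $\Pi_m:=\sum_{j\geq m}\pi_j$ satisfy $\Pi_m\leq C\pi_m$, with $C>1$ independent of $m$. It follows that $\Pi_{m+1}\leq(1-1/C)\Pi_m$, and so $\pi_{m+L}\leq C(1-1/C)^L\pi_m$. This is $\mathcal D(p,k)$.

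With $m_{-1}:=m_p+1$, a term of \eqref{Mprime} equals $\prod_{c=0}^pg_{(p+1)m_c+c}/g_{(p+1)m_{c-1}+c}$. Now the classes $c\leq k$ contribute inverse coefficients and the classes $c>k$ contribute coefficients. The same argument leads to $\mathcal D(p+1,k+1)$.

For an asymptotically periodic sequence, $\mathcal D(p,k)$ holds if and only if the limit of each of the relevant products over one period is less than $1$. Requiring this for all $k$ gives \eqref{ordering}, and Theorem~\ref{thm:favard}(a) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Consider a compact hierarchy whose supports avoid the origin, and put $\varrho_0=\sigma_0$ and $\varrho_k=|t|\sigma_k$ for $k\geq1$. Every family $(\varrho_k)$ in (i) arises in this way. Using $y/(y-t)=1+t/(y-t)$ and downward induction on the level, we see that $\mu_{l,0}$ equals $\pm\langle\varrho_0,\ldots,\varrho_{l-1}\rangle$ plus a linear combination of the $\langle\varrho_0,\ldots,\varrho_{j-1}\rangle$ with $j<l$. So the conditions in (i) are equivalent to $\int t^sP_n\ud\mu_{l,0}=0$ for $ps+l\leq n$. By \eqref{star}, these are the conditions \eqref{mop} of index $(p+1)n$ for the polynomial $P_n(x^{p+1})$.

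If (ii) holds, Theorems~\ref{thm:main}--\ref{thm:favard} provide such a hierarchy, with infinite supports, and (i) follows. If (i) holds, Theorem~\ref{thm:LM} provides a positive sequence that admits the normalized hierarchy. Its constants are finite by Lemma~\ref{lem:mom}(c) and Theorem~\ref{thm:radii}(a). Finally $P_n(x^{p+1})=Q_{(p+1)n}(x)$, because the monic multiple orthogonal polynomials of a Nikishin system are unique \cite{FL}.
\end{proof}

\end{document}
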